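\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf 1}
\newcommand{\Os}{O^{*}}
\title{Universality of hyperbolic interference\\ for many outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which probabilistic data can be represented in a hyperbolic
Hilbert space of large finite dimension $n$. For all sufficiently large $n$,
every doubly stochastic matrix is the transition matrix of two orthonormal
bases. Moreover, the bases can be chosen so that every pair of probability
distributions is produced in them by some state. Thus the constraints on
hyperbolic interference known for two and three outcomes disappear for many
outcomes. The proof also settles, in all large orders, the problem of Johnson
and Shapiro on the range of the relative gain array: every real or complex
matrix with row and column sums one equals $A\circ A^{-T}$ for a matrix $A$
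over the same field.
\end{abstract}

\section{Introduction}

We study Khrennikov's {\it hyperbolic quantum formalism} [1] for observables
with $n$ values. Amplitudes belong to the algebra ${\bf G}$ of numbers $x+jy$,
$j^2=1$, and probabilities are computed from $|x+jy|^2=x^2-y^2$. The main
result of [1] is the case $n=2$ of the rule
\begin{equation}\label{int}
p_k=\sum_i q_ip_{ik}
+2\sum_{i<l}\pm\sqrt{q_ip_{ik}\,q_lp_{lk}}\,\cosh(\theta_{ik}-\theta_{lk}).
\end{equation}
Here $q$ and $p$ are the distributions of two observables in one state, and
$P=(p_{ik})$ is the doubly stochastic matrix of transition probabilities.
Unitarity ties the signs and phases together, so it is not clear which triples
$(q,P,p)$ occur. This question is the {\it inverse Born problem}. For large
$n$ we give a complete answer.

\medskip
{\bf Theorem 1.} {\it There is $n_0$ such that the following holds for
$n\ge n_0$. For every doubly stochastic $n\times n$ matrix $P$ there is a
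${\bf G}$-unitary matrix $B=(\beta_{ik})$ with $|\beta_{ik}|^2=p_{ik}$ such
that, for all probability vectors $q$ and $p$, some $\beta\in{\bf G}^n$
satisfies}
\[
|\beta_i|^2=q_i,\qquad \Big|\sum_i\beta_i\beta_{ik}\Big|^2=p_k
\qquad(i,k=1,\dots,n).
\]

Zero probabilities are allowed, and the same $B$ serves all pairs $(q,p)$. The
existence of $B$ is a case of the next theorem, where $\circ$ is the entrywise
product and $A^{-T}=(A^{-1})^T$.

\medskip
{\bf Theorem 2.} {\it For $n\ge n_0$, every real $n\times n$ matrix whose row
and column sums equal one is of the form $A\circ A^{-T}$ with $A$ real and
invertible. The same holds over the complex numbers.}
\medskip

The inverse Born problem for hyperbolic amplitudes was treated for two
outcomes by Khrennikov [2] and Nyman [3]. For three outcomes Nyman [4] derived
nonlinear constraints and exhibited a class of data satisfying them; see also
[5]. In the ordinary complex formalism there are doubly stochastic matrices
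with no unitary representation already for $n=3$ [6].

The matrix $A\circ A^{-T}$ is Bristol's {\it relative gain array} [7], also
called the combined matrix. Its row and column sums always equal one. Johnson
and Shapiro [8] listed the description of its range among the unsolved
problems, and Boix, Cant\'o, Cant\'o and Urbano [9] treated the real range in
order three. Bondal and Zhdanovskiy [10] identified the complex solutions of
$A\circ A^{-T}=P$ with critical points of a potential. For $p_{ik}=1/n$ the
solutions are the type-II matrices, which include real ones (Potts models)
when $n\ge4$ [11]. We know of no earlier surjectivity theorem in any order
above two.

Our method is to write $A=X/\tau$, $A^{-1}=Y$ and to solve
\[
XY=\tau I,\qquad X\circ Y^T=\tau P .
\]
At $\tau=0$ the matrix $P$ drops out. We construct an approximate solution at
$\tau=0$ whose error is smaller than every power of $1/n$. Newton's method
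turns it into an exact solution. The error has an arithmetic origin and cannot
be removed while $\tau=0$, so the exact solution has $\tau\ne0$. The tools
(Schur complements, Newton's method, the Chinese remainder theorem) are
standard.

\section{Hyperbolic formalism for $n$ outcomes}

{\bf 1. Real form of the problem.} We use the well-known idempotents
$e_\pm=(1\pm j)/2$. Conjugation exchanges them, and $|xe_++ye_-|^2=xy$ for
real $x,y$. Hence a matrix $B$ is ${\bf G}$-unitary, $B\bar B^T=I$, exactly
when
\[
B=e_+A+e_-A^{-T}
\]
with $A$ real and invertible. In that case $(|\beta_{ik}|^2)=A\circ A^{-T}$.

We say that a real matrix $M$ {\it connects} $(q,p)$ if the equations
\begin{equation}\label{conn}
y\circ Mx=q,\qquad x\circ M^Ty=p
\end{equation}
have a real solution. If $A$ connects $(q,p)$, then $\beta=e_+y+e_-Ax$ has
$B^T\beta=e_+A^Ty+e_-x$, and so it is the vector required in Theorem 1.

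Multiplying $M$ by a nonzero scalar does not affect this property. The
substitution $x'=Ax$, $y'=A^Ty$ shows that $A$ connects $(q,p)$ if and only if
$A^{-1}$ connects $(p,q)$. Permuting the rows and columns of $A$ permutes
$A\circ A^{-T}$, $q$ and $p$ accordingly. We are therefore free to permute the
rows and the columns of $P$ independently.

\medskip
{\bf 2. Orders of magnitude.} From now on $n$ is large, and $\|\cdot\|$ is the
largest absolute value of an entry. We write $\Os(\gamma)$ for a quantity of
norm at most $n^\kappa\gamma$, where $\kappa$ is an absolute constant. A
quantity is {\it moderate} if it is $\Os(1)$, and {\it negligible} if it tends
to zero faster than every power of $1/n$. All bounds are uniform in $P,q,p$.
For a vector or matrix $w$ and a set $R$ of positions, $w(R)$ is the sum of
the entries in $R$. We put $[m]=\{1,\dots,m\}$, and $\one$ is a vector of
ones.

\medskip
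{\bf Lemma 1.} {\it Let $F$ map a ball of radius $n^{-O(1)}$ about $x_*$, in a
real or complex affine space, into a vector space of the same dimension.
Suppose that the second derivative of $F$ is moderate, that $\gamma$ is
negligible, and that
\[
F(x_*)=\Os(\gamma),\qquad
h=\Os\big(\|F'(x_*)h\|+\gamma\|h\|\big)\quad\mbox{for all }h .
\]
Then $F$ has a zero at distance $\Os(\gamma)$ from $x_*$.}

{\bf Proof.} The term $\gamma\|h\|$ can be absorbed into the left side. So
$D=F'(x_*)$ is injective, hence invertible, and $D^{-1}$ is moderate. On the
closed ball of radius $2\|D^{-1}F(x_*)\|=\Os(\gamma)$, the map
$x\mapsto x-D^{-1}F(x)$ has Lipschitz constant $\Os(\gamma)<1/2$. It maps this
ball into itself and therefore has a fixed point. $\square$

\medskip
{\bf 3. A matrix of zeros and ones.} Put $m=\lfloor(n-1)/2\rfloor$ and
$\ell=\lceil(\log n)^2\rceil$. Let $\pi_1<\pi_2<\cdots$ be the primes, and set
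\[
\varepsilon=\frac1{\pi_1\cdots\pi_\ell},\qquad
\delta=\frac1{\pi_1\cdots\pi_{2\ell}} .
\]
Both $\varepsilon$ and $\delta/\varepsilon$ are at most $2^{-\ell}$, so they
are negligible. Chebyshev's estimate gives $\pi_{2\ell}=O(\ell^2)$.

We use two kinds of blocks. For $d\ge2$, let $K_d=\one\one^T-I$ have order
$d+1$, and give each of its indices the weight $1/d$. Let
\[
H=\begin{pmatrix}K_6&0&I\\0&K_6&I\\I&I&0\end{pmatrix},
\]
of order $21$. Give its first $14$ indices the weight $1/2$ and its last $7$
the weight $-2$. Each block maps its vector of weights to $\one$. The total
weight is $1+1/d$ for $K_d$ and $-7$ for $H$. We have
$K_d^{-1}=\one\one^T/d-I$. The matrix $H$ is also invertible: if it kills
$(x,x',y)$, then $x+x'=0$, hence $y=0$, and hence $x=x'=0$.

For a direct sum $C$ of such blocks, let $w$ be the vector of weights and
$C_i$ the support of row $i$. Call a set of indices {\it thin} if it meets
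each block at most once.

\medskip
{\bf Lemma 2.} {\it There is such a direct sum $C$ of order $m$, with blocks
of order $O(\ell^2)$, and there are two indices $c_1,c_2$ of weight $-2$ in
different blocks, such that:

(i) $Cw=\one$ and $w([m])=1+\delta$;

(ii) for $i\ne l$, the number $w(C_i\triangle C_l)$ is one of $-3,1,2,6$, or
is $2/d$ for a block $K_d$;

(iii) for every $i$ there are disjoint sets $R,Z$ with $i\in Z$,
$w(R)=1+\varepsilon$ and $w(Z)=0$, such that $R\cup Z$ is thin and
$(R\cup Z)\setminus\{i\}$ contains neither $c_1$ nor $c_2$.}

{\bf Proof.} By the Chinese remainder theorem there are integers
$2\pi\le\mu_\pi<3\pi$, one for each prime $\pi\le\pi_{2\ell}$, with
$\sum\mu_\pi/\pi\equiv\delta\pmod1$. Take $\mu_\pi$ copies of $K_\pi$. Their
total weight is $\delta$ plus a positive integer. Reduce it to $1+\delta$ by
adding copies of $H\oplus4K_2$, which has weight $-1$; here $4K_2$ means four
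copies of $K_2$. The order used so far is $\ell^{O(1)}$.

The sums $H\oplus2K_2\oplus3K_3$ and $H\oplus3K_2\oplus2K_4$ have weight zero
and coprime orders $39$ and $40$. Fill the remaining order with them, using
the second at least twice. This gives (i). The number of blocks $H$ is at
least a constant times $n$, and we choose $c_1,c_2$ in two of them.

For $i\ne l$, the weight $w(C_i\cap C_l)$ is $0$ for different blocks,
$1-1/d$ within $K_d$, and one of $5/2,\,1/2,\,0,\,-2$ within $H$. Since
$w(C_i\triangle C_l)=2-2w(C_i\cap C_l)$, this gives (ii).

For (iii), call three indices of weights $-2,\frac12,\frac12$ a triple; it has
weight $-1$. If $w_i=1/d$, form $Z$ from $i$, from $d-1$ more indices of
weight $1/d$, and from a triple. If $w_i=-2$, form $Z$ from $i$ and four
indices of weight $1/2$. Next choose $0\le\nu_\pi<\pi$, for primes
$\pi\le\pi_\ell$, with $\sum\nu_\pi/\pi\equiv\varepsilon\pmod1$. Put $\nu_\pi$
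indices of weight $1/\pi$ into $R$. Correct the integer part of $w(R)$ with at
most $\ell$ triples, or with two indices of weight $1/2$. There are enough
blocks to take each new index from a new block, avoiding $c_1,c_2$. $\square$

\medskip
{\bf 4. Two almost complementary matrices.} Split the $n$ indices into an
index $0$, a {\it first group} of size $m$, and a {\it second group} of size
$m'=n-1-m$. The letters $i,l$ will refer to the first group, $a,b$ to the
second, and $s,t$ to arbitrary indices. Each group is labelled by $[m]$. For
even $n$ the second group has one more index, denoted $\infty$, and we put
$C_\infty=[m]$.

For $R\subset[m]$ we define a vector $\chi(R)\in\{0,1\}^m$. We also define
vectors $z$, $\lambda$ on the first and second group, and a number $\zeta$.
\begin{itemize}
\item For odd $n$, $\chi(R)$ is the indicator of $R$, $z=\lambda=w$, and
$\zeta=1$.
\item For even $n$, $\chi(R)$ is the indicator of $R$ with the entries at
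$c_1,c_2$ complemented. The vector $z$ equals $w$ except that
$z_{c_1}=z_{c_2}=2$. Finally $\lambda=(w,-1)$ and $\zeta=5$.
\end{itemize}
In both cases
\begin{equation}\label{key}
z\cdot\chi(R)-\zeta=w(R)-1 .
\end{equation}

Let $T$ be the $m\times m'$ matrix with columns $\chi(C_a)$, and let $T_1$
consist of its first $m$ columns. {\it The matrix $T_1$ has a moderate
inverse.} For odd $n$ it equals $C$. For even $n$, let $f=T_1^T\xi$ and
$\omega=\xi_{c_1}+\xi_{c_2}$, and let $\tilde\xi$ be $\xi$ with the signs at
$c_1,c_2$ reversed. Then $f=C\tilde\xi+\omega\one$, so
$\tilde\xi=C^{-1}f-\omega w$. Adding the entries at $c_1,c_2$ gives
$-5\omega=(C^{-1}f)_{c_1}+(C^{-1}f)_{c_2}$. Hence $\xi=\Os(\|f\|)$.

Let $\Gamma_*$ be the symmetric matrix, of order $m+1$, of the form
\[
\sum_i z_i(x_0-x_i)(y_0-y_i)-\zeta x_0y_0 .
\]
It has a moderate inverse, because the form is diagonal in the coordinates
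$x_0$, $x_0-x_i$. For $u(R)=(1,\one-\chi(R))$, formula (\ref{key}) gives
\begin{equation}\label{form}
\begin{gathered}
(\Gamma_*u(R))_0=w(R)-1,\qquad (\Gamma_*u(R))_i=-z_i\chi_i(R),\\
2\,u(R)^T\Gamma_*u(R')=w(R)+w(R')-2-z(R\triangle R').
\end{gathered}
\end{equation}
Let $U_*$ have columns $u(C_a)$, and let $\Lambda={\rm diag}(\lambda)$. Define
the symmetric $n\times n$ matrices
\[
N=\begin{pmatrix}U_*\Lambda U_*^T&U_*\Lambda\\ \Lambda U_*^T&\Lambda\end{pmatrix},
\qquad
L=\begin{pmatrix}\Gamma_*&-\Gamma_*U_*\\-U_*^T\Gamma_*&U_*^T\Gamma_*U_*\end{pmatrix}.
\]
Up to errors $O(\delta)$, their entries are as follows.
\[
\begin{array}{l|c|c}
\mbox{position}&N&L\\ \hline
(0,0),\ n\mbox{ odd}&1&0\\
(0,0),\ n\mbox{ even}&0&4\\
(0,i)&0&-z_i\\
(i,i)&0&z_i\\
(i,l),\ i\ne l&\pm\frac12w(C_i\triangle C_l)&0\\
(0,a)&\lambda_a&0\\
(i,a)&\lambda_a(1-T_{ia})&z_iT_{ia}\\
(a,a)&\lambda_a&0\\
(a,b),\ a\ne b&0&-\frac12z(C_a\triangle C_b)
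\end{array}
\]
The entries of $L$ follow from (\ref{form}) and Lemma 2(i). For $N$, the sum
$N_{0i}=N_{ii}=\sum_a\lambda_a(1-T_{ia})$ equals $\delta$, except that it is
$0$ when row $i$ was complemented. Consequently
\[
N_{il}=-\tfrac12\sum_a\lambda_a(T_{ia}-T_{la})^2+O(\delta).
\]
Rows $i$ and $l$ of $T$ differ on $C_i\triangle C_l$, unless exactly one of
them was complemented. In that case they differ on its complement in the
second group, and $\sum_a\lambda_a=\delta$. This gives the entry at $(i,l)$.

By Lemma 2(ii), $w(C_i\triangle C_l)$ has a moderate reciprocal. So does
$z(C_a\triangle C_b)$. For $a,b\in[m]$ it is a number from Lemma 2(ii) plus
$0$, $4$ or $8$. For $b=\infty$ it is $4+\delta$ or $8+\delta$, since $C_a$
misses at least one of $c_1,c_2$.

Thus there is a symmetric set $S$ of positions, visible in the table, such
that
\begin{equation}\label{comp}
\begin{array}{ll}
1/N_{st}=\Os(1),\quad L_{st}=O(\delta)&\mbox{for }(s,t)\in S,\\
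1/L_{st}=\Os(1),\quad N_{st}=O(\delta)&\mbox{for }(s,t)\notin S.
\end{array}
\end{equation}
The matrix $T$ has $O(n\ell^2)$ ones, so $|S|=(3/4+o(1))n^2$.

\medskip
{\bf 5. Representation of transition probabilities.} We now prove Theorem 2.
Let $P$ be real or complex, with row and column sums one. Permute its rows and
columns so that
\[
\rho=|P(S)-m'|
\]
is as large as possible.

\medskip
{\bf Lemma 3.} {\it We have $\rho\ge1$ and $\|P\|\le3\rho$.}

{\bf Proof.} The mean of $P(S)$ over all permutations of rows and columns is
$|S|/n\ge m'+1$. Hence $\rho\ge1$.

Fix $a\ne b$. On these two rows and columns, $S$ has the pattern of the
identity matrix. Move any rows $s\ne s'$ and columns $t\ne t'$ of $P$ to the
positions $a,b$. Take the mixed second difference of $P(S)$ under the exchange
of these rows and the exchange of these columns. It equals
$2(p_{st}-p_{s't}-p_{st'}+p_{s't'})$, and its modulus is at most $4\rho$. The
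bound is trivial if $s=s'$ or $t=t'$. Averaging over all $s',t'$ gives
$|p_{st}-1/n|\le2\rho$. $\square$

\medskip
The unknowns are a scalar $\sigma$ and matrices $\Gamma,E,U,V$ with the shapes
of $\Gamma_*,\Lambda,U_*,U_*^T$, over the same field as $P$. They have $n^2+1$
entries in all. We impose the $2n$ independent affine conditions
\begin{equation}\label{gauge}
\begin{gathered}
U_{0a}=V_{a0}=1,\qquad \Gamma_{0i}=\Gamma_{i0}=-\Gamma_{ii},\qquad
\sum_i\Gamma_{ii}-\Gamma_{00}=\zeta,\\
{\rm tr}\,E=1+\delta\quad(n\mbox{ odd}),\qquad
E_{\infty\infty}=-1\quad(n\mbox{ even}).
\end{gathered}
\end{equation}
This leaves a space of dimension $(n-1)^2$. It contains the {\it base point}
$\sigma=0$, $(\Gamma,E,U,V)=(\Gamma_*,\Lambda,U_*,U_*^T)$. With
$\tau=\sigma/\rho$, put
\[
X=\begin{pmatrix}\tau\Gamma^{-1}+UEV&UE\\EV&E\end{pmatrix},\qquad
Y=\begin{pmatrix}\Gamma&-\Gamma U\\-V\Gamma&\tau E^{-1}+V\Gamma U\end{pmatrix}.
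\]
Block multiplication gives $XY=YX=\tau I$. Therefore
\[
F=X\circ Y^T-\tau P
\]
takes values in the space of matrices with zero row and column sums. That
space also has dimension $(n-1)^2$.

At the base point $X=N$ and $Y=L$, so $F=\Os(\delta)$ by (\ref{comp}). The
inverses of $\Gamma_*$ and $\Lambda$ are moderate, and so are $1/\rho$ and
$P/\rho$. Hence the second derivative of $F$ is moderate on a ball of radius
$n^{-O(1)}$. For later use, (\ref{gauge}) gives
\begin{equation}\label{Y}
Y_{ia}=\Gamma_{ii}(1-U_{ia})-\sum_{l\ne i}\Gamma_{il}U_{la},\qquad
Y_{0a}=\zeta-\sum_i\Gamma_{ii}(1-U_{ia}).
\end{equation}

{\it The linear estimate.} Let a dot denote the derivative at the base point
in a direction $h$, and put $\eta=\|\dot F\|+\delta\|h\|$. We must show that
$h=\Os(\eta)$. Write $\approx$ for equality up to $\Os(\eta)$. By
(\ref{comp}),
\begin{equation}\label{lin}
N_{st}\dot Y_{ts}\approx\dot\tau p_{st}\ \mbox{ on }S,\qquad
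L_{st}\dot X_{st}\approx\dot\tau p_{st}\ \mbox{ off }S .
\end{equation}
We have the exact identity
\[
{\rm tr}(NY)={\rm tr}\big(\Lambda(U_*^T-V)\Gamma(U_*-U)\big)
+\tau\,{\rm tr}(\Lambda E^{-1}),
\]
so ${\rm tr}(N\dot Y)=m'\dot\tau$. Summing (\ref{lin}) over $S$ now gives
$\dot\tau(P(S)-m')\approx0$, that is, $\dot\sigma\approx0$. By Lemma 3, also
$\dot\tau\approx0$ and $\dot\tau P\approx0$. Hence
\[
\dot Y\approx0\ \mbox{ on }S,\qquad \dot X\approx0\ \mbox{ off }S .
\]
We read these relations in the following order.
\begin{enumerate}
\item The positions $(i,l)$ and $(a,b)$ give $\dot\Gamma_{il}\approx0$ for
$i\ne l$, and $\dot E_{ab}\approx0$ for $a\ne b$.
\item If $T_{ia}=1$, then $(U_*)_{ia}=0$ and
$0\approx\dot X_{ia}\approx\lambda_a\dot U_{ia}$. If $T_{ia}=0$, then
(\ref{Y}) gives $0\approx\dot Y_{ia}\approx-z_i\dot U_{ia}$. So
$\dot U\approx0$. The transposed positions give $\dot V\approx0$ in the same
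way.
\item The positions $(0,a)$ and (\ref{Y}) give
$\sum_i\dot\Gamma_{ii}T_{ia}\approx0$. Since $T_1^{-1}$ is moderate,
$\dot\Gamma_{ii}\approx0$. By (\ref{gauge}), $\dot\Gamma\approx0$.
\item The positions $(i,i)$ give $\sum_a(1-T_{ia})\dot E_{aa}\approx0$. Also
$\sum_a\dot E_{aa}\approx0$, by (\ref{gauge}) for odd $n$ and by the position
$(0,0)$ for even $n$. In the even case $\dot E_{\infty\infty}=0$. So in both
cases $T_1(\dot E_{aa})_{a\in[m]}\approx0$, and $\dot E\approx0$.
\end{enumerate}
Thus $h=\Os(\eta)$. Lemma 1 gives a zero of $F$ at which
\begin{equation}\label{near}
X=N+\Os(\delta),\qquad Y=L+\Os(\delta).
\end{equation}

{\it At this zero, $\tau\ne0$.} Suppose that $\tau=0$, so that $X\circ Y^T=0$.
By (\ref{comp}) and (\ref{near}), the entries of $X$ on $S$ and of $Y$ off $S$
are nonzero. Hence $Y$ vanishes exactly on $S$, and $X$ vanishes exactly off
$S$. In particular $\Gamma_{il}=0$ for $i\ne l$, and $E$ is diagonal.

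The positions $(i,a)$ then give $U_{ia}E_{aa}=0$ when $T_{ia}=1$, and
$\Gamma_{ii}(1-U_{ia})=0$ when $T_{ia}=0$. So $U=U_*$. The positions $(0,a)$
give
\[
\sum_i\Gamma_{ii}T_{ia}=\zeta\quad\mbox{for every }a .
\]
By (\ref{key}) and the invertibility of $T_1$, the first $m$ of these
equations force $\Gamma_{ii}=z_i$. If $n$ is odd, this gives
$Y_{00}=\delta\ne0$, although $(0,0)\in S$. If $n$ is even, the equation for
$a=\infty$ reads $\zeta+\delta=\zeta$. Both cases are impossible.

We may therefore put $A=X/\tau$. Then $A^{-1}=Y$ and $A\circ A^{-T}=P$. This
proves Theorem 2. $\square$

\medskip
{\bf 6. Representation of states.} Now let $P$ be real, and keep the matrix
$A$ just constructed. Let $q,p$ be probability vectors and put $r=q+p$. We
show that $A$ connects $(q,p)$. The next lemma uses a second small quantity,
$\varepsilon$, in the role played above by $\delta$.

\medskip
{\bf Lemma 4.} {\it Let $M_*$ be a moderate real symmetric matrix, and let
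$M=M_*+\Os(\delta)$ be real. Let $v$ have entries $0,\pm1$ and support $W$,
with $v_0=1$, and put $g=M_*v$. Suppose that

(a) $g_0=\pm\varepsilon+O(\delta)$, and $g_s=0$ for $s\in W\setminus\{0\}$;

(b) $1/g_s$ is moderate for $s\notin W$;

(c) the principal submatrix of $M_*$ on $W\setminus\{0\}$ has a moderate
inverse.

\noindent If $|1-r(W)|\ge n^{-3}$, then $M$ connects both $(q,p)$ and
$(p,q)$.}

{\bf Proof.} By symmetry it suffices to treat $(q,p)$. Consider
\[
F(x,y,\sigma)=(y\circ Mx-\sigma q,\ x\circ M^Ty-\sigma p),\qquad x_0=y_0=1 .
\]
The two components have equal sums, so $F$ acts between spaces of dimension
$2n-1$. Its second derivative is moderate, and $F(v,v,0)=\Os(\varepsilon)$.
For a direction $h$ at $(v,v,0)$, let $\approx$ denote equality up to
$\Os(\|\dot F\|+\varepsilon\|h\|)$. Then
\[
g\circ\dot y+v\circ M_*\dot x\approx\dot\sigma q,\qquad
g\circ\dot x+v\circ M_*\dot y\approx\dot\sigma p .
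\]
Summing the first relation over $W$ gives
$g\cdot\dot x\approx\dot\sigma q(W)$. Summing the second over the complement
of $W$ gives $g\cdot\dot x\approx\dot\sigma(1-p(W))$. Hence
$\dot\sigma(1-r(W))\approx0$, and $\dot\sigma\approx0$. Now (b) gives
$\dot x,\dot y\approx0$ off $W$, and then (c) gives the same on $W$. By
Lemma 1, $F$ has a zero within $\Os(\varepsilon)$ of $(v,v,0)$.

At this zero, $y$ has nonzero entries on $W$, and $M^Ty$ has nonzero entries
off $W$. If $\sigma=0$, then $x$ vanishes off $W$ and $Mx$ vanishes on $W$.
Since $x_0=1$, the principal submatrix of $M$ on $W$ is then singular.

In the corresponding submatrix of $M_*$, the Schur complement of the block
$W\setminus\{0\}$ equals $g_0$, by (a). By (c), passing to $M$ changes it by
$\Os(\delta)$. It stays nonzero, because $\delta/\varepsilon$ is negligible.
Thus $\sigma\ne0$, and $(x,y/\sigma)$ solves (\ref{conn}). $\square$

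\medskip
By (\ref{near}) and paragraph 1, we may apply this lemma with $(M_*,M)=(L,Y)$
or $(N,X)$. Call $R\subset[m]$ {\it admissible} if it is thin,
$w(R)=1+\varepsilon$, and it does not contain both $c_1$ and $c_2$. All
weights are at most $1/2$, so an admissible set satisfies
\begin{equation}\label{thin}
w(C_i\cap R)\le1/2\qquad\mbox{for all }i\in[m].
\end{equation}
Each admissible $R$ supplies the following vectors with properties (a)--(c).

{\it Type 1.} Take $M_*=L$ and $v=(u(R),0)$. Then $W$ consists of $0$ and the
indices $i$ of the first group with $\chi_i(R)=0$. By (\ref{form}),
\[
g_0=\varepsilon,\qquad g_i=-z_i\chi_i(R),\qquad
g_a=\tfrac12z(C_a\triangle R)+O(\varepsilon).
\]
For $a\ne\infty$ we have $z(C_a\triangle R)\ge w(C_a\triangle R)\ge1$ by
(\ref{thin}). For $a=\infty$ we have
$z(C_\infty\triangle R)\ge4+\delta-\varepsilon$. The submatrix in (c) is
diagonal, with entries $z_i$.

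{\it Types 2 and 3.} Take $M_*=N$ and a subset $Q$ of the second group. Let
$v_0=1$, let $v_a=-1$ for $a\notin Q$, and let all other entries be zero. Then
$g_a=0$ for $a\notin Q$, $g_a=\lambda_a$ for $a\in Q$, and
\[
g_0=\lambda(Q),\qquad g_i=\sum_{a\in Q}\lambda_a(1-T_{ia}).
\]
For type 2 take $Q=[m]\setminus R$. Then $g_0=\delta-\varepsilon$ and
$g_i=\pm(1-w(C_i\cap R))+O(\varepsilon)$, so (b) follows from (\ref{thin}).
For type 3, used only when $n$ is even, take $Q=R\cup\{\infty\}$. Then
$g_0=\varepsilon$. Each $g_i$ is the negative of its value for type 2, up to
$O(\delta)$, because the two values add up to $N_{0i}$. In both types the
submatrix in (c) is diagonal, with entries $\lambda_a$.

\medskip
It remains to find one of these supports $W$ with $|1-r(W)|\ge n^{-3}$.
Suppose there is none. Then the masses $r(W)$ of any two supports differ by
less than $\vartheta=2n^{-3}$. For a label in $[m]$ take $R,Z$ from
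Lemma 2(iii). Both $R$ and $R\cup Z$ are admissible.

Comparing their supports of type 2 shows that the copy of $Z$ in the second
group has mass less than $\vartheta$. Thus $r_a<\vartheta$ for all
$a\ne\infty$. Comparing their supports of type 1 likewise gives
$r_i<\vartheta$, except when $n$ is even and $i\in\{c_1,c_2\}$. In that case
it gives $|r_i-r(Z\setminus\{i\})|<\vartheta$, and so $r_i<n\vartheta$. For
even $n$, comparing types 2 and 3 for one $R$ gives $r_\infty<n\vartheta$.

The total mass of $r$ is $2$, so $r_0\ge2-n^2\vartheta=2-2/n$. Every support
contains $0$, which contradicts $|1-r(W)|<n^{-3}$. Hence Lemma 4 applies, and
$A$ connects $(q,p)$. By paragraph 1, Theorem 1 follows. $\square$

\medskip
{\bf 7. Hyperbolic interference.} The vector $\beta$ in Theorem 1 is
normalized, and its coordinates in both bases have nonnegative squared
modulus. It is therefore decomposable, in the sense of [1], with respect to
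both bases. If $q$ and $P$ have positive entries, we can write
\[
\beta_i\beta_{ik}=\pm\sqrt{q_ip_{ik}}\,e^{j\theta_{ik}} .
\]
Expanding $|\sum_i\beta_i\beta_{ik}|^2$ gives (\ref{int}). So for $n\ge n_0$,
with the observables and the input distribution held fixed, the phases and
signs of the state can be tuned to produce {\it any} output distribution.

\medskip
{\bf Remark.} A lower bound on $n$ is necessary. For $n=2$ and
$q_i=p_{ik}=1/2$, formula (\ref{int}) gives $p_1=(1\pm\cosh\theta)/2$, which
excludes every value strictly between $0$ and $1$. For $n=3$ the matrix
$p_{ik}=1/3$ has no representation. Indeed, the real ratios
$x_k=A_{1k}/A_{2k}$ would satisfy $\sum x_k=\sum x_k^{-1}=0$, and hence
$\sum x_k^2=0$. Our estimates are effective, but we have not computed $n_0$,
and this construction would give a very large value. We leave open the least
possible $n_0$.

\medskip
{\bf Remark.} Theorem 1 concerns the data $(q,P,p)$ of the rule (\ref{int}).
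It does not prescribe the further conditional probabilities, for pairs of open
slits, considered in [4]. Within this scope it limits the experimental search
proposed in [1]. For two observables with sufficiently many values, double
stochasticity of $P$ is the only consequence of the formalism that these data
can test, unless the phases are restricted by an additional physical
principle.

\bigskip
{\bf References}

\medskip
[1] A. Khrennikov, {\it Hyperbolic quantum mechanics.} arXiv:quant-ph/0101002
(2001).

[2] A. Khrennikov, {\it Representation of the contextual statistical model by
hyperbolic amplitudes.} arXiv:quant-ph/0408188 (2004).

[3] P. Nyman, {\it On the consistency of the quantum-like representation
algorithm for hyperbolic interference.} arXiv:1009.1744 (2010).

[4] P. Nyman, {\it On hyperbolic interferences in the quantum-like
representation algorithm for the case of triple-valued observables.}
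arXiv:1108.2194 (2011).

[5] P. Nyman, I. Basieva, {\it Quantum-like representation algorithm for
trichotomous observables.} arXiv:1010.1142 (2010).

[6] I. Bengtsson, \AA. Ericsson, M. Ku\'s, W. Tadej, K. \.Zyczkowski,
{\it Birkhoff's polytope and unistochastic matrices, $N=3$ and $N=4$.}
arXiv:math/0402325 (2004).

[7] E. H. Bristol, {\it On a new measure of interaction for multivariable
process control.} IEEE Trans. Automat. Control {\bf 11}, 133--134 (1966).

[8] C. R. Johnson, H. M. Shapiro, {\it Mathematical aspects of the relative
gain array $(A\circ A^{-T})$.} SIAM J. Algebraic Discrete Methods {\bf 7},
627--644 (1986).

[9] M. Boix, B. Cant\'o, R. Cant\'o, A. M. Urbano, {\it The range of combined
matrices and doubly quasi-stochastic matrices of order 3.} Linear Algebra
Appl. {\bf 721}, 399--418 (2025).

[10] A. Bondal, I. Zhdanovskiy, {\it Symplectic geometry of unbiasedness and
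critical points of a potential.} arXiv:1507.00081 (2015).

[11] A. Chan, C. Godsil, {\it Type-II matrices and combinatorial structures.}
Combinatorica {\bf 30}, 1--24 (2010).

\end{document}
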